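# The effective Hamiltonian in curved quantum waveguides: finite bending energy is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which curves the Dirichlet Laplacian in the $\varepsilon$-neighbourhood, renormalised by the transverse ground-state energy, stays bounded from below as $\varepsilon\to0$. The curve may lie in any dimension and is only assumed to be continuous. For a Jordan curve this happens if and only if its curvature exists in the weak sense and is square-integrable. The operator then converges in the norm-resolvent sense, with an explicit rate, to $-d^2/ds^2-\kappa^2/4$. We give the corresponding criterion for infinite curves, and show that the lower bound forces an arbitrary closed connected set to be a curve. We also prove that bending creates spectrum below the threshold for tubes of any radius, with no smoothness or non-overlapping hypothesis. The main tools are a first-entry formula for integrals over tubes and a linear stability estimate for the squared distance function.

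## 1 Introduction

We study the Dirichlet Laplacian $-\Delta_D^{\Gamma_\varepsilon}$ in the neighbourhood
$$\Gamma_\varepsilon:=\{x\in\mathbb R^d:\operatorname{dist}(x,\Gamma)<\varepsilon\}$$
of a closed set $\Gamma\subset\mathbb R^d$, $d\ge2$. Let $E_1$ be the first Dirichlet eigenvalue of the unit ball of $\mathbb R^{d-1}$, and let $\lambda_1(\Omega)$ be the bottom of the spectrum of $-\Delta_D^\Omega$. If $\Gamma$ is a smooth curve with arc length $s$ and curvature $\kappa$, then $\Gamma_\varepsilon$ is a quantum waveguide of circular cross-section, and
$$-\Delta_D^{\Gamma_\varepsilon}-\varepsilon^{-2}E_1\ \xrightarrow{\ \varepsilon\to0\ }\ H_{\rm eff}:=-\frac{d^2}{ds^2}-\frac{\kappa^2}{4}. \tag{1.1}$$

Three remarks lead to our problem.

- The left-hand side of (1.1) is defined for every closed set. It needs neither a tangent nor a moving frame.
- The right-hand side is defined as a form sum as soon as $\kappa$ is uniformly locally square-integrable.
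- No limit operator can describe the ground state or the heat flow in $\Gamma_\varepsilon$ unless
$$\liminf_{\varepsilon\to0}\big(\lambda_1(\Gamma_\varepsilon)-\varepsilon^{-2}E_1\big)>-\infty. \tag{1.2}$$

We call $\Gamma$ *stable* if (1.2) holds, and we ask which sets are stable.

### 1.1 Known results and the question left open

The potential in (1.1) was derived formally by da Costa [dC]. Duclos and Exner [DE] proved the limit for $C^4$ curves. Bouchitté, Mascarenhas and Trabucho [BMT] and de Oliveira [dO] treated $C^3$ curves and twisted cross-sections. Krejčiřík and Šediváková [KŠ] asked for the optimal regularity and reached bounded curvature. To our knowledge this is the weakest hypothesis under which (1.1) has been proved. It is also the limit of the usual method, since curvilinear coordinates about $\Gamma$ degenerate for every $\varepsilon$ once $\kappa$ is unbounded.

In the other direction, a corner produces an eigenvalue at a distance of order $\varepsilon^{-2}$ below the threshold, see [ABGM, G]. Curves between these two regimes have recently been studied at the level of the one-dimensional model [BSB]. We know of no earlier result that deduces regularity of $\Gamma$ from (1.2).

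The situation is similar for tubes of fixed radius. The theorem that bending pushes the spectrum below the threshold [EŠ, GJ, DE, CDFK] is known for tubes about regular curves that do not overlap themselves, and for particular geometries with corners.

### 1.2 Plan of the paper

Section 2 explains the strategy and states the results. Section 3 develops the tools. Necessity of finite bending energy is proved in Section 4, and sufficiency in Section 5. Section 6 treats tubes of fixed radius, and Section 7 discusses the scope of the results.

## 2 The strategy and the main results

The proofs rest on three ideas.

**(I)** We use the transverse ground state, composed with the distance to $\Gamma$, as a trial function. Assigning to each point the first time at which a ball moving along the curve reaches it, we bound the energy of this function from above without any smoothness.

**(II)** If the operator is bounded from below, a trial function of small energy is an approximate solution. This means that the squared distance function almost solves a Poisson equation. Together with the eikonal equation, this forces $\Gamma$ to be close to a line, with an error *linear* in the residual.

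**(III)** For the converse we squeeze $\Gamma_\varepsilon$ between two regular tubes. Their cross-sections are centred on $\Gamma$ but are orthogonal to a mollified tangent.

Trial functions of the distance are classical [PW]. The first-entry idea appears in the work of Johnstone and Siegmund on Hotelling's tube inequality [JS], and the planar case of the monotonicity in Lemma 3.3 goes back to Sz.-Nagy [SN]. Flatness is measured by the numbers of Jones [J]. In (III) we use the Steklov mean and the parallel frame [B], as in [KŠ].

A *complete curve* is a closed subset of $\mathbb R^d$ homeomorphic to a circle or to a line.

**Assumption 1.** $\Gamma$ has a bijective unit-speed parametrisation $\gamma\in W^{2,2}_{\rm loc}(I;\mathbb R^d)$, where $I=\mathbb R/L\mathbb Z$ or $I=\mathbb R$, such that

(a) $\sup_s\int_s^{s+1}\kappa^2<\infty$, where $\kappa:=|\ddot\gamma|$;

(b) $|\gamma(s)-\gamma(s')|\ge c\min\{|s-s'|,1\}$ for some $c>0$, where $|s-s'|$ is the distance in $I$.

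For a Jordan curve, Assumption 1 says only that the arc-length parametrisation belongs to $W^{2,2}$. Put
$$\sigma(\varepsilon):=\sup_s\ \sup_{|\tau|\le\varepsilon}\|\ddot\gamma(\cdot+\tau)-\ddot\gamma\|_{L^2(s,s+1)}.$$

**Theorem 2.1.** *A complete curve $\Gamma$ is stable if and only if it satisfies Assumption 1. In that case there are constants $\varepsilon_0,C>0$ and $\lambda<0$, and isometries $\mathcal I_\varepsilon:L^2(I)\to L^2(\Gamma_\varepsilon)$, such that for all $\varepsilon\le\varepsilon_0$ the number $\lambda$ lies below the spectra of both operators in (1.1) and*
$$\big\|(-\Delta_D^{\Gamma_\varepsilon}-\varepsilon^{-2}E_1-\lambda)^{-1}-\mathcal I_\varepsilon(H_{\rm eff}-\lambda)^{-1}\mathcal I_\varepsilon^*\big\|\le C\big(\varepsilon+\sigma(\varepsilon)\big). \tag{2.1}$$

For a Jordan curve $\sigma(\varepsilon)\to0$ automatically, and the resolvents are compact. The min-max principle therefore gives the following.

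**Corollary 2.2.** *For any Jordan curve $\Gamma\subset\mathbb R^d$ the following are equivalent:*

1. *$\lambda_1(\Gamma_\varepsilon)-\varepsilon^{-2}E_1$ is bounded from below as $\varepsilon\to0$;*
2. *$\Gamma$ is a $W^{2,2}$ curve;*
3. *for every $j$, the renormalised eigenvalue $\lambda_j(\Gamma_\varepsilon)-\varepsilon^{-2}E_1$ has a finite limit.*

*The limits are then the eigenvalues of $H_{\rm eff}$.*

It is not even necessary to know in advance that $\Gamma$ is a curve.

**Theorem 2.3.** *A stable closed connected set with more than one point is homeomorphic to a circle, a line, a half-line or a segment. It is a $W^{2,2}$ curve near each point that is not an endpoint.*

In the last result the radius is arbitrary and the curve may intersect itself.

**Theorem 2.4.** *Let $a>0$ and let $\Gamma$ be the image of a continuous map $\gamma$. Then $\lambda_1(\Gamma_a)<a^{-2}E_1$ in each of the following cases.*

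(i) *$\gamma:\mathbb R\to\mathbb R^d$ satisfies $|\gamma(s)|\to\infty$ as $|s|\to\infty$ and*
$$\liminf_{s\to+\infty,\ s'\to-\infty}|\gamma(s)-\gamma(s')|>0,$$
*and $\Gamma$ is not a straight line.*

(ii) *$\gamma$ is a closed path that can be cut into three consecutive pieces such that no open ball of radius $a$ meets all three.*

## 3 Preliminaries

Put $n:=d-1$, and let $v_j$ be the volume of the unit ball of $\mathbb R^j$. In Sections 3, 4 and 6, functions are real, and the positive constants $c,C$ depend only on $d$. A *continuum* is a non-empty compact connected set. We write
$$Q(\phi,\psi):=\int_{\mathbb R^d}\big(\nabla\phi\cdot\nabla\psi-E_1\phi\psi\big),\qquad Q[\psi]:=Q(\psi,\psi).$$

### 3.1 The trial function

Let $J:[0,1]\to[0,1]$ be the radial profile of the ground state of the unit ball of $\mathbb R^n$, with $J(0)=1$. Put $g(r):=E_1\int_0^1J(r\tau)\tau^{n-1}d\tau$. The equation $(r^{n-1}J')'=-E_1r^{n-1}J$ gives
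$$J'=-rg,\qquad g>0,\qquad g'\le0,\qquad rg'+ng=E_1J\qquad\text{on }[0,1]. \tag{3.1}$$

For a non-empty closed set $K$ define
$$\rho_K:=\operatorname{dist}(\cdot,K),\qquad \eta_K:=\tfrac12\rho_K^2,\qquad u_K:=J(\min\{\rho_K,1\}).$$
Then $|\nabla\eta_K|^2=2\eta_K$ almost everywhere. The function $\frac12|x|^2-\eta_K$ is convex, being a supremum of affine functions. If $K$ is compact, then $u_K\in W^{1,2}_0(K_1)$.

In $K_1$ we have $\nabla u_K=-g(\rho_K)\nabla\eta_K$. Hence (3.1) yields, for $v\in W^{1,2}_0(K_1)$ of bounded support,
$$Q(u_K,v)=\langle\Delta\eta_K-n,\ g(\rho_K)v\rangle. \tag{3.2}$$
We measure this residual near $q\in K$ by
$$b_K(q):=\sup\{|Q(u_K,v)|:\ v\in C_0^\infty(B(q,1)),\ \|\nabla v\|\le1\}.$$
Suppose that the points of $P\subset K$ are at mutual distances at least $2$. Testing with sums of disjointly supported functions shows that
$$|Q(u_K,v)|\le A\|\nabla v\|\ \text{ for all } v\in C_0^\infty(P_1)\quad\Longrightarrow\quad\sum_{q\in P}b_K(q)^2\le A^2. \tag{3.3}$$

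**Lemma 3.1.** *Let $\ell$ be a line, and let the open set $\Omega$ contain $\ell_1$ and a point of $\partial\ell_1$. Then $Q$ is not non-negative on $C_0^\infty(\Omega)$.*

*Proof.* Cutting $u_\ell$ off slowly along $\ell$ gives $\psi_j\in W_0^{1,2}(\ell_1)$ with $Q[\psi_j]\to0$ and $\psi_j=u_\ell$ on balls exhausting $\mathbb R^d$. If $Q\ge0$, the Schwarz inequality gives $Q(u_\ell,v)=0$ for all $v\in C_0^\infty(\Omega)$. But $Q(u_\ell,v)=J'(1)\int_{\partial\ell_1}v$ and $J'(1)\ne0$. ∎

### 3.2 The first-entry formula

Put $\Phi:=J'^2-E_1J^2$, and introduce the signed measure $dm:=\Phi(1)\delta_1-\Phi'(r)\,dr$ on $(0,1]$. For compact $K$ and bounded Borel $\chi$, Fubini's theorem gives
$$\int_{K_1}\chi\,\Phi(\rho_K)=\int\Big(\int_{K_r}\chi\Big)dm(r),\qquad\text{in particular}\qquad Q[u_K]=\int|K_r|\,dm(r). \tag{3.4}$$

For $j=0,1$ and $R\in[0,\infty]$ define
$$D_j(R):=v_n\int_{(0,\min\{R,1\}]}r^{n+j}\,dm(r).$$
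Integrate by parts and use $r^{n-1}\Phi=(r^{n-1}JJ')'$ together with (3.1). The result is
$$D_0(R)=0\ \text{ for }R\ge1,\qquad D_0(R)=-v_nR^n\big(J'(R)^2-RJ(R)g'(R)\big)\le0\ \text{ for }R<1. \tag{3.5}$$
In particular, $D_0\le-c$ on $[\frac12,1)$.

Let $\gamma:[0,L]\to\mathbb R^d$ be a unit-speed Lipschitz path with image $K$. On $[0,L]\times\mathbb S^{d-1}$ define
$$R(s,\nu):=\sup\{r\ge0: B(\gamma(s)+r\nu,r)\cap\gamma([0,s])=\varnothing\},\qquad d\mu:=v_n^{-1}(\dot\gamma(s)\cdot\nu)_+\,d\nu\,ds.$$
The measure $\mu$ has total mass $L$.

**Lemma 3.2.** *For every $r>0$ and every bounded Borel function $\chi$,*
$$\int_{K_r}\chi=\int_{B(\gamma(0),r)}\chi+v_nr^n\int_{\{R\ge r\}}\chi(\gamma(s)+r\nu)\,d\mu. \tag{3.6}$$

*Proof.* The open balls $B(\gamma(s)+r\nu,r)$ increase with $r$. Such a ball therefore misses $\gamma([0,s])$ exactly when $r\le R(s,\nu)$. The map $\Psi(s,\nu):=\gamma(s)+r\nu$ is Lipschitz, with Jacobian $r^n|\dot\gamma\cdot\nu|$.

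For $x\in K_r\setminus B(\gamma(0),r)$ put $\tau(x):=\inf\{s:|x-\gamma(s)|<r\}$. Then $x=\Psi(\tau(x),\nu)$ for a unique $\nu$. Moreover $R(\tau(x),\nu)\ge r$, and $\dot\gamma(\tau(x))\cdot\nu\ge0$ if this derivative exists.

Conversely, suppose that $s<L$, $R(s,\nu)\ge r$ and $\dot\gamma(s)\cdot\nu>0$. Then $x:=\Psi(s,\nu)$ lies in $K_r\setminus B(\gamma(0),r)$, and $\tau(x)=s$.

The pairs for which $\dot\gamma(s)$ does not exist or is orthogonal to $\nu$ have an image of measure zero. The area formula now gives (3.6). ∎

For compact $K$ we set
$$\mathcal M_K(r):=\frac{|K_r|-v_dr^d}{v_nr^n},\qquad c_0:=Q[u_{\{0\}}].$$
For a path as above, (3.4) and (3.6) give
$$\mathcal M_K(r)=\mu\{R\ge r\},\qquad Q[u_K]=c_0+\int D_0(R)\,d\mu. \tag{3.7}$$

**Lemma 3.3.** *For every continuum $K$ the function $\mathcal M_K$ is non-negative and non-increasing, and*
$$Q[u_K]\le c_0-c\,\big(\mathcal M_K(\tfrac12)-\mathcal M_K(1)\big)\le c_0. \tag{3.8}$$
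*For every continuous path $\gamma$, the function $s\mapsto Q[u_{\gamma([0,s])}]$ is non-increasing.*

*Proof.* For polygonal paths all claims follow from (3.5) and (3.7). Every continuum is a Hausdorff limit of polygonal paths, and every continuous path is a uniform limit of them. For $r>0$ the volume $|K_r|$ is continuous under Hausdorff convergence, because $\{\rho_K=r\}$ is a null set. By (3.4), so is $Q[u_K]$. ∎

### 3.3 A small residual implies flatness

**Lemma 3.4.** *Let $K$ be closed.*

(i) *For each $q\in K$ there is a line $\ell$ such that $\operatorname{dist}(y,\ell)\le C\,b_K(q)$ for all $y\in K\cap B(q,\frac12)$.*

(ii) *If $b_K\equiv0$, then $K$ is a union of lines at mutual distances at least $2$.*

*Proof.* Take $q=0$ and write $\eta=\eta_K$, $b=b_K(0)$, $B_r=B(0,r)$. We may assume $b\le1$.

*Step 1: harmonic replacement.* The function $1/g(\rho_K)$ is uniformly Lipschitz on $B_1$. By (3.2), the solution $v\in W^{1,2}_0(B_1)$ of $\Delta v=\Delta\eta-n$ therefore satisfies $\|v\|_{W^{1,2}}\le Cb$.

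Put $\tilde\eta:=\eta-v$, so that $\Delta\tilde\eta=n$. The symmetric matrix $A:=\mathrm{Id}-\nabla^2\tilde\eta$ has harmonic entries and trace $1$. Let $\zeta\ge0$ be a radial mollifier supported in $B_{1/20}$. The mean value property and the convexity of $\frac12|x|^2-\eta$ give
$$A=(\mathrm{Id}-\nabla^2\eta)*\zeta+v*\nabla^2\zeta\ \ge\ -Cb\qquad\text{in }B_{0.9}. \tag{3.9}$$

*Step 2: $A$ has almost rank one at some point.* By the eikonal equation,
$$G:=|\nabla\tilde\eta|^2-2\tilde\eta=-2\nabla\eta\cdot\nabla v+|\nabla v|^2+2v,\qquad\text{so}\qquad\|G\|_{L^1(B_1)}\le Cb. \tag{3.10}$$
On the other hand, $\Delta G=2(|\nabla^2\tilde\eta|^2-n)=2(\operatorname{tr}A^2-1)$. Integrating against $\zeta$, we find a point $x_0\in B_{1/20}$ with $\operatorname{tr}A(x_0)^2\ge1-Cb$.

The eigenvalues $a_1\ge\dots\ge a_d\ge-Cb$ of $A(x_0)$ have sum $1$. Hence
$$1-Cb\le\sum a_i^2\le a_1(1+Cb)+Cb^2.$$
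It follows that $a_1=1+O(b)$ and $a_i=O(b)$ for $i\ge2$. After a rotation, $A(x_0)=e_1\otimes e_1+O(b)$. We write $x=(x_1,x')$.

*Step 3: propagation.* For a unit vector $\nu\perp e_1$, the function $\nu\cdot A\nu+Cb$ is harmonic and non-negative in $B_{0.9}$, by (3.9). It is $O(b)$ at $x_0$. By Harnack's inequality and polarisation, $A_{ij}=O(b)$ in $B_{0.8}$ for $i,j\ge2$. The trace condition then gives $A_{11}=1+O(b)$ there. The gradients of all these entries are thus $O(b)$ in $B_{0.7}$.

The tensor $\partial_lA_{ij}$ is symmetric in its three indices. Among any three indices, either two equal $1$ or two exceed $1$. Hence $\nabla A=O(b)$, and $A=e_1\otimes e_1+O(b)$ throughout $B_{0.7}$. Consequently
$$\tilde\eta=\tfrac12|x'-z|^2+\alpha x_1+\alpha'+O(b)\qquad\text{in }C^1(B_{0.7}),$$
with bounded constants $z,\alpha,\alpha'$. Then $G=\alpha^2-2\alpha x_1-2\alpha'+O(b)$, and (3.10) forces $\alpha,\alpha'=O(b)$. For the line $\ell:=\{x'=z\}$ we obtain
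$$\|\eta-\eta_\ell\|_{W^{1,2}(B_{0.7})}\le Cb. \tag{3.11}$$

*Step 4: conclusion.* Let $y\in K\cap B_{1/2}$. On the disc $\{x_1=y_1,\ |x'-y'|<\frac1{10}\}$ we have $\eta\le\frac12|x'-y'|^2$, and therefore
$$\eta_\ell-\eta\ge(y'-z)\cdot(x'-y').$$
The positive part of the right-hand side has $L^2$ norm $c|y'-z|$ on the disc. The trace theorem and (3.11) give $|y'-z|\le Cb$. This proves (i).

If $b=0$, then $\eta=\tilde\eta$ is analytic in $B_1$, so $\eta=\eta_\ell$ in all of $B_1$. If $b_K\equiv0$, we can repeat this along $\ell$ and obtain $\ell\subset K$ and $\eta=\eta_\ell$ on $\ell_1$. Two such lines at distance less than $2$ have the same distance function on an open set, so they coincide. This proves (ii). ∎

## 4 The necessity of finite bending energy

Let $\Gamma$ be stable. After enlarging it by a dilation we may assume that
$$\lambda_1(\Gamma_\varepsilon)\ge\varepsilon^{-2}E_1-1\qquad\text{for }0<\varepsilon\le1. \tag{4.1}$$
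Further enlargement preserves (4.1). For a closed set $K\subset\Gamma$ and $K':=K/\varepsilon$, domain monotonicity gives
$$Q[\psi]+\varepsilon^2\|\psi\|^2\ge0\qquad\text{for all }\psi\in W^{1,2}_0(K'_1). \tag{4.2}$$

We use three classical facts.

- A continuum of finite $\mathcal H^1$ measure is arcwise connected, and the length of an arc equals its $\mathcal H^1$ measure [Fa, Ch. 3].
- For a rectifiable arc $K$, the Minkowski content $\mathcal M_K(0+)$ equals the length [Fe, 3.2.39].
- If a closed connected set $\Gamma$ is not contained in a closed ball $B$, every component of $\Gamma\cap B$ meets $\partial B$ (boundary bumping, [N, Ch. V]).

### 4.1 Finite length

**Lemma 4.1.** *Assume (4.1). Every continuum $K\subset\Gamma$ has finite $\mathcal H^1$ measure. If $K$ is an arc of length $L$ and diameter at most $2$, then*
$$L\le C,\qquad L-\mathcal M_K(\varepsilon)\le C\varepsilon\quad\text{for }0<\varepsilon\le1.$$

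*Proof.* We have $\mathcal M_{K'}(r)=\mathcal M_K(\varepsilon r)/\varepsilon$. By (4.2),
$$Q[u_{K'}]\ge-\varepsilon^2|K'_1|=-\varepsilon^2v_d-\varepsilon v_n\mathcal M_K(\varepsilon).$$
Comparing with (3.8) for $K'$, we get
$$\mathcal M_K(\varepsilon/2)-\mathcal M_K(\varepsilon)\le C\varepsilon\big(1+\mathcal M_K(\varepsilon)\big).$$
Iteration from $\varepsilon=1$ gives $\mathcal M_K(0+)\le C(1+\mathcal M_K(1))$. Summation over the scales $2^{-j}\varepsilon$ then gives
$$\mathcal M_K(0+)-\mathcal M_K(\varepsilon)\le C\varepsilon\big(1+\mathcal M_K(1)\big).$$
The first bound shows that $K$ can be covered by $O(1/r)$ balls of radius $r$, so $\mathcal H^1(K)<\infty$. For an arc of diameter at most $2$ we have $\mathcal M_K(1)\le C$ and $\mathcal M_K(0+)=L$. ∎

### 4.2 Local regularity

**Proposition 4.2.** *Assume (4.1). Let $p$ be a point of an arc $K\subset\Gamma\cap\overline{B(p,1)}$ whose two endpoints lie on $\partial B(p,1)$. Then, in suitable Euclidean coordinates centred at $p$, the arc $K$ contains the graph $\mathcal G$ of a function $f:[-c_1,c_1]\to\mathbb R^n$ with*
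$$f(0)=0,\qquad|\dot f|\le\tfrac12,\qquad\|\ddot f\|_{L^2}\le C,$$
*and $\Gamma\cap B(p,c_2)\subset\mathcal G$. The constants $c_1,c_2,C>0$ depend only on $d$.*

*Proof.* Take $p=0$ and $\varepsilon\le\frac18$.

*Step 1: a trial function of energy $O(\varepsilon)$.* Fix $\varphi\in C_0^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac14)$. Put $\varphi_\varepsilon(x):=\varphi(\varepsilon x)$ and $\chi:=\varphi_\varepsilon^2$. Then $|\nabla\chi|\le C\varepsilon$ and $|\nabla^2\chi|\le C\varepsilon^2$, and $\chi$ vanishes on the unit balls about the endpoints of $K'=K/\varepsilon$.

Let $\gamma,R,\mu$ refer to the arc-length parametrisation of $K'$, and write $u=u_{K'}$. By Lemma 4.1 and (3.7), both $|K'_1|$ and the total mass of $\mu$ are at most $C/\varepsilon$, while
$$\mu\{R<1\}=\frac{L-\mathcal M_K(\varepsilon)}{\varepsilon}\le C. \tag{4.3}$$

Insert (3.6) into (3.4) and expand $\chi(\gamma(s)+r\nu)$ to first order in $r$:
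$$\int_{K'_1}\chi\,\Phi(\rho_{K'})=\int\chi(\gamma)D_0(R)\,d\mu+\int\nabla\chi(\gamma)\cdot\nu\ D_1(R)\,d\mu+O(\varepsilon).$$
The first term on the right is non-positive by (3.5). In the second, $D_1$ is bounded and equals $D_1(1)$ on $\{R\ge1\}$. By (4.3), replacing $D_1(R)$ with $D_1(1)$ costs $O(\varepsilon)$. What remains is a multiple of
$$\int\nabla\chi(\gamma)\cdot\nu\,d\mu=c\int\frac{d}{ds}\chi(\gamma(s))\,ds=0.$$
Therefore
$$Q[\varphi_\varepsilon u]=\int_{K_1'}\chi\,\Phi(\rho_{K'})+\int u^2\big(|\nabla\varphi_\varepsilon|^2-\tfrac12\Delta\chi\big)\le C\varepsilon.$$
We also have $\varepsilon^2\|\varphi_\varepsilon u\|^2\le C\varepsilon$.

*Step 2: square-summable flatness.* Apply the Schwarz inequality to the non-negative form (4.2). For $v\in C_0^\infty\big(K_1'\cap B(0,\frac1{4\varepsilon})\big)$ it gives
$$|Q(u,v)|=|Q(\varphi_\varepsilon u,v)|\le C\sqrt\varepsilon\,\|v\|_{W^{1,2}}.$$
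For $x\in K$ define
$$\beta(x,\varepsilon):=\inf_{\ell\text{ line}}\ \sup\{\varepsilon^{-1}\operatorname{dist}(y,\ell):\ y\in K\cap B(x,\varepsilon/2)\}.$$
The Poincaré inequality in unit balls, (3.3) and Lemma 3.4(i) now yield
$$\sum_{x\in P}\beta(x,\varepsilon)^2\le C\varepsilon\qquad\text{for every }2\varepsilon\text{-separated set }P\subset K\cap B(0,\tfrac18). \tag{4.4}$$

*Step 3: $K$ is locally a graph.* Let $x\in K\cap B(0,\frac18)$. By (4.4), $\beta(x,\varepsilon)\le C\sqrt\varepsilon$. So any two chords of $K$ issuing from $x$, with lengths in $[\varepsilon/8,\varepsilon/2)$, span lines at an angle at most $C\sqrt\varepsilon$.

Since $K$ is connected, it contains points at every distance up to $\frac12$ from $x$. Summing over dyadic scales, we see that any two chords from $x$ shorter than $r\le\frac1{16}$ span lines at an angle at most $C\sqrt r$.

Two arbitrary chords of $K\cap B(0,c)$ can be compared through a chord joining them, so their angle is at most $C\sqrt c$. Fix $c$ small and take the $x_1$-axis along one chord. Then all these chords have slope at most $\frac12$. The subarc of $K\cap B(0,c)$ through $0$ reaches $\partial B(0,c)$ in both directions and projects injectively to the axis. It therefore contains the graph of a $\frac12$-Lipschitz function $f$ over $[-c/2,c/2]$.

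*Step 4: second differences.* Let $\tau:=\varepsilon/4<c/4$ and $|t|\le c_1:=c/4$. The points of the graph over $t-\tau$, $t$, $t+\tau$ lie in $B(x,\varepsilon/2)$, where $x:=(t,f(t))$. Hence
$$|f(t+\tau)-2f(t)+f(t-\tau)|\le C\varepsilon\,\beta(x,\varepsilon).$$
Square this, sum over $t$ in a coset of $2\varepsilon\mathbb Z$ using (4.4), and integrate over the cosets:
$$\int_{-c_1}^{c_1}|f(t+\tau)-2f(t)+f(t-\tau)|^2\,dt\le C\tau^4.$$
Letting $\tau\to0$ gives $\ddot f\in L^2(-c_1,c_1)$, with norm at most $C$.

*Step 5: $\Gamma$ has no other points nearby.* Suppose that no $c_2$ exists. Then there are sets $\Gamma^j$ as in the statement, with graphs $\mathcal G^j$, and points $z_j\in\Gamma^j\setminus\mathcal G^j$ tending to $0$. Let $y_j\in\mathcal G^j$ be nearest to $z_j$, and put $\varepsilon_j:=|z_j-y_j|\to0$.

The graphs are uniformly $C^{1,1/2}$. Along a subsequence, $(\mathcal G^j-y_j)/\varepsilon_j$ therefore converges to a line $\ell$, and $(z_j-y_j)/\varepsilon_j$ converges to a point $z$ with $\operatorname{dist}(z,\ell)=1$.

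For large $j$, any given $v\in C_0^\infty(\ell_1\cup B(z,1))$ is supported in the unit neighbourhood of $(\Gamma^j-y_j)/\varepsilon_j$. By (4.2), $Q[v]\ge0$. This contradicts Lemma 3.1. ∎

### 4.3 Proof of necessity in Theorem 2.1

Dilate the stable complete curve $\Gamma$ so that (4.1) holds and $\operatorname{diam}\Gamma>2$. Given $p\in\Gamma$, follow the curve in both directions until it first reaches $\partial B(p,1)$. The resulting arc satisfies the hypotheses of Proposition 4.2, whose constants do not depend on $p$.

Thus the arc-length parametrisation is in $W^{2,2}_{\rm loc}$ and satisfies (a). If $|\gamma(s)-\gamma(s')|<c_2$, both points lie on one graph of slope at most $\frac12$, so $|s-s'|\le2|\gamma(s)-\gamma(s')|$. This gives (b). Finally, Assumption 1 is invariant under dilations. ∎

### 4.4 Proof of Theorem 2.3

Assume (4.1), and call $p$ *regular* if it is an interior point of an arc in $\Gamma$. Proposition 4.2, applied after a further dilation, shows that $\Gamma$ is a $W^{2,2}$ curve near every regular point. By Lemma 4.1, all continua in $\Gamma$ are arcwise connected. By boundary bumping, regular points exist.

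Let $S$ be a component of the set of regular points. It is open in $\Gamma$ and is a one-dimensional manifold. If it is a circle, then $S=\Gamma$ by connectedness. Otherwise we parametrise it by arc length and consider its two ends.

- An end of infinite length goes to infinity. Indeed, arcs of diameter at most $2$ have bounded length. So Proposition 4.2 applies with uniform constants at all points far along this end, and it rules out accumulation.
- An end of finite length converges to a point of $\Gamma$ that is not regular. The two ends cannot converge to the same point, since that point would then be regular.

Hence $\overline S$ is homeomorphic to a line, a half-line or a segment.

Suppose that $\Gamma\neq\overline S$. By connectedness, some endpoint $q$ is a limit of points $x_j\in\Gamma\setminus\overline S$. Take a small closed ball $B$ about $q$ that contains no other endpoint. Each $x_j$ is joined to $\partial B$ by an arc in $\Gamma\cap B$.

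If one of these arcs meets $\overline S$, it does so first at $q$, because $S$ is open in $\Gamma$; we then keep its part from $x_j$ to $q$. If none does, we take a Hausdorff limit of the arcs. In both cases we obtain a non-degenerate continuum in $\Gamma\setminus S$ containing $q$. It contains an arc starting at $q$. Together with $S$, this arc makes $q$ regular, which is a contradiction. ∎

## 5 The norm-resolvent convergence

We now suppose that Assumption 1 holds, and let constants depend on $\Gamma$. The parameter $\varepsilon$ is small. We put $\delta:=\varepsilon+\sigma(\varepsilon)$, which is bounded but need not be small.

We use the uniformly local norms $\|f\|_p:=\sup_s\|f\|_{L^p(s,s+1)}$. If $f$ also depends on a transverse variable $t$, the supremum over $t$ is taken first. Let $\mathbb B$ be the unit ball of $\mathbb R^n$ and $\mathcal J_1$ its normalised ground state.

### 5.1 The mollified frame

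Let $T:=\dot\gamma$, and let $S(s):=\varepsilon^{-1}\int_{-\varepsilon/2}^{\varepsilon/2}T(s+\tau)\,d\tau$ be its Steklov mean. The interval of integration is symmetric, so
$$S(s)-T(s)=\frac1\varepsilon\int_{-\varepsilon/2}^{\varepsilon/2}\int_0^\tau\big(\dot T(s+\tau')-\dot T(s)\big)\,d\tau'\,d\tau.$$
From this and the definition of $\sigma$,
$$\varepsilon^{-1}\|S-T\|_2+\|\dot S-\dot T\|_2+\varepsilon\|\ddot S\|_2\le C\delta.$$
We also have $\|\dot S\|_\infty\le C\varepsilon^{-1/2}$ by the Schwarz inequality, and $\|\dot S\|_\infty\le C(\|\dot S\|_2+\|\ddot S\|_2)\le C\delta/\varepsilon$.

The elementary inequality
$$\sup_{|s'-s|\le\varepsilon}|f(s')|^2\le C\int_{s-\varepsilon}^{s+\varepsilon}\big(\varepsilon^{-1}|f|^2+\varepsilon|\dot f|^2\big) \tag{5.1}$$
gives $\|S-T\|_\infty\le C\sqrt\varepsilon\,\delta$. We may therefore define $T_\varepsilon:=S/|S|$ and $w:=T-T_\varepsilon$. The chain rule yields
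$$\varepsilon^{-1}\|w\|_2+\|\dot w\|_2+\varepsilon^{-1/2}\|w\|_\infty+\varepsilon\|\ddot T_\varepsilon\|_2\le C\delta,\qquad\varepsilon\|\dot T_\varepsilon\|_\infty\le C\min\{\delta,\sqrt\varepsilon\}. \tag{5.2}$$

Choose an orthonormal frame $N_1,\dots,N_n$ of $T_\varepsilon^\perp$ satisfying $\dot N_i=-k_iT_\varepsilon$, where $k_i:=\dot T_\varepsilon\cdot N_i$. Then $|k|=|\dot T_\varepsilon|$ and $\dot k_i=\ddot T_\varepsilon\cdot N_i$.

On a closed curve the frame returns rotated by a constant orthogonal matrix. Functions on $I\times\mathbb B$ are then understood to satisfy the corresponding twisted periodicity condition. This rotation preserves $\mathcal J_1$ and commutes with the transverse Laplacian, so it does not affect the argument.

### 5.2 Two comparison tubes

Fix a non-negative $\zeta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$$e(s):=C_1\int\zeta\Big(\frac{s'-s}\varepsilon\Big)\big(\varepsilon^{-1}|w|^2+\varepsilon|\dot w|^2\big)(s')\,ds'.$$
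By (5.1) we can choose $C_1$ so that $e(s)\ge8\theta(s)^2$, where $\theta(s):=\sup_{|s'-s|\le\varepsilon}|w(s')|$. By (5.2),
$$\|e\|_\infty+\|\dot e\|_1\le C\varepsilon\delta^2,\qquad\|e\|_1\le C\varepsilon^2\delta^2,\qquad\|\dot e\|_\infty\le C\delta^2. \tag{5.3}$$
With $a^-:=1$ and $a^+:=1+e$, define
$$\mathcal L^\pm(s,t):=\gamma(s)+\varepsilon a^\pm(s)\sum_it_iN_i(s),\qquad\Omega^\pm:=\mathcal L^\pm(I\times\mathbb B).$$

**Lemma 5.1.** *The maps $\mathcal L^\pm$ are injective, and $\Omega^-\subset\Gamma_\varepsilon\subset\Omega^+$.*

*Proof.* Let $|x-\gamma(s')|\le2\varepsilon$, and put $F(s):=(x-\gamma(s))\cdot T_\varepsilon(s)$. By (5.2), on any interval $|s-s'|\le C\varepsilon$ we have
$$\dot F=-T\cdot T_\varepsilon+(x-\gamma)\cdot\dot T_\varepsilon=-1+O(\sqrt\varepsilon).$$
By Assumption 1(b), every $s$ with $|x-\gamma(s)|\le2\varepsilon$ lies in such an interval. At most one such $s$ is a zero of $F$, which proves injectivity. The inclusion $\Omega^-\subset\Gamma_\varepsilon$ is clear.

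Now let $x\in\Gamma_\varepsilon$, and let $\gamma(s')$ be a nearest point of $\Gamma$. Then $x-\gamma(s')\perp T(s')$, so $|F(s')|\le\varepsilon|w(s')|$. Hence $F$ has a zero $s$ with $|s-s'|\le2\varepsilon|w(s')|\le\varepsilon$. With $\theta=\theta(s)$, this gives $|s-s'|\le2\varepsilon\theta$ and $|x-\gamma(s)|\le2\varepsilon$.

Between $s$ and $s'$ we have $|T-T_\varepsilon(s)|\le\theta+2\varepsilon\theta\|\dot T_\varepsilon\|_\infty\le2\theta$. Since $x-\gamma(s)\perp T_\varepsilon(s)$, it follows that
$$|x-\gamma(s)|^2\le|x-\gamma(s')|^2+2(x-\gamma(s))\cdot(\gamma(s')-\gamma(s))<\varepsilon^2(1+16\theta^2)\le\varepsilon^2a^+(s)^2.$$
Thus $x\in\Omega^+$. ∎

### 5.3 The quadratic forms

We treat both tubes at once and omit the sign $\pm$. Differentiation gives $\partial_s\mathcal L=hT_\varepsilon+\varepsilon a\sum_iY_iN_i$, where
$$h:=1-\tfrac12|w|^2-\varepsilon a\,k\cdot t,\qquad Y_i:=\frac{w\cdot N_i}{\varepsilon a}+\frac{\dot a}{a}\,t_i.$$
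So $\mathcal L$ is a $C^1$ diffeomorphism with Jacobian $h(\varepsilon a)^n$, and in these coordinates
$$|\nabla\psi|^2=h^{-2}|\partial_s\psi-Y\cdot\nabla_t\psi|^2+(\varepsilon a)^{-2}|\nabla_t\psi|^2.$$

For $V\ge0$ and $0<\alpha\le1$, the one-dimensional Sobolev inequality gives
$$\int_IV(s)\,\|\xi(s,\cdot)\|^2_{L^2(\mathbb B)}\,ds\le C\|V\|_1\big(\alpha\|\partial_s\xi\|^2+\alpha^{-1}\|\xi\|^2\big). \tag{5.4}$$
Consider the unitary map $U\psi:=h^{1/2}(\varepsilon a)^{n/2}\,\psi\circ\mathcal L$. Since $\|\partial_sh\|_2<\infty$, (5.4) shows that it takes $W^{1,2}_0(\Omega)$ onto $W_0^{1,2}(I\times\mathbb B)$.

The function $h$ is affine in $t$, with $|\nabla_th|=\varepsilon a|k|$. An integration by parts in $t$ shows that $U$ transforms the form of $-\Delta_D^\Omega-\varepsilon^{-2}E_1$ into
$$q[\xi]=\int_{I\times\mathbb B}\Big(\frac{|\partial_s\xi-Y\cdot\nabla_t\xi-Z\xi|^2}{h^2}+\frac{|\nabla_t\xi|^2-E_1|\xi|^2}{(\varepsilon a)^2}-W|\xi|^2\Big),$$
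where
$$Z:=(\partial_s-Y\cdot\nabla_t)\log\big(h^{1/2}a^{n/2}\big),\qquad W:=\frac{|k|^2}{4h^2}+\frac{E_1}{\varepsilon^2}\big(1-a^{-2}\big).$$
From (5.2), (5.3) and $\big||k|-\kappa\big|\le|\dot w|$ we obtain
$$\|h-1\|_\infty+\varepsilon\|Y\|_\infty\le C\min\{\delta,\sqrt\varepsilon\},\qquad\|Y\|_2+\|Z\|_2+\|W-\tfrac14\kappa^2\|_1\le C\delta. \tag{5.5}$$

We compare $q$ with
$$q_0[\xi]:=\int_{I\times\mathbb B}\Big(|\partial_s\xi|^2+\frac{|\nabla_t\xi|^2-E_1|\xi|^2}{(\varepsilon a)^2}-\frac{\kappa^2}4|\xi|^2\Big).$$
Decompose $\xi=\xi_1(s)\mathcal J_1(t)+\xi^\perp$, with $\xi^\perp(s,\cdot)\perp\mathcal J_1$, and put
$$\|\xi\|_*^2:=\|\partial_s\xi\|^2+\|\xi\|^2+\varepsilon^{-2}\|\nabla_t\xi^\perp\|^2.$$
Since $E_1$ is simple, the transverse term in $q$ and $q_0$ is at least $c\varepsilon^{-2}\|\nabla_t\xi^\perp\|^2$. Furthermore,
$$\|Y\cdot\nabla_t\xi+Z\xi\|^2\le C\int_I\sup_t\big(|Y|^2+|Z|^2\big)\|\xi(s,\cdot)\|^2ds+C\|Y\|_\infty^2\|\nabla_t\xi^\perp\|^2. \tag{5.6}$$

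We draw two consequences of (5.4)–(5.6).

First, use $|A-B|^2\ge\frac12|A|^2-|B|^2$ in the longitudinal term of $q$. Since $\|Y\|_\infty^2\le C/\varepsilon$, the last term of (5.6) is absorbed by the transverse term. The remaining negative terms are handled by (5.4) with a small fixed $\alpha$. So there is $\lambda<0$, independent of $\varepsilon$, such that
$$q[\xi]-\lambda\|\xi\|^2\ge c\|\xi\|_*^2,\qquad q_0[\xi]-\lambda\|\xi\|^2\ge c\|\xi\|_*^2. \tag{5.7}$$

Second, the left-hand side of (5.6) is at most $C\delta^2\|\xi\|_*^2$. Together with (5.4) and (5.5), this gives
$$|q[\xi]-q_0[\xi]|\le C\delta\,\|\xi\|_*^2. \tag{5.8}$$

### 5.4 Proof of sufficiency in Theorem 2.1

Since $\Gamma_\varepsilon\subset\Omega^+$, the first inequality in (5.7) shows that $\Gamma$ is stable.

For (2.1) we use the form argument of Friedlander and Solomyak [FS]. Let $\mathcal R$ and $\mathcal R_0$ be the resolvents at $\lambda$ associated with $q$ and $q_0$. By (5.7) and the polarised form of (5.8),
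$$|(f,(\mathcal R_0-\mathcal R)f')|=|(q-q_0)(\mathcal Rf,\mathcal R_0f')|\le C\delta\,\|f\|\,\|f'\|.$$

The form $q_0$ is reduced by the subspace $L^2(I)\otimes\mathcal J_1$, on which it is the form of $H_{\rm eff}$. On the orthogonal complement, $\mathcal R_0$ has norm $O(\varepsilon^2)$ by (5.7).

Put $\mathcal I^\pm\phi:=(U^\pm)^{-1}(\phi\otimes\mathcal J_1)$. Let $\mathcal R_\Omega$ denote $(-\Delta_D^\Omega-\varepsilon^{-2}E_1-\lambda)^{-1}$, extended by zero to $L^2(\mathbb R^d)$. We have shown that
$$\big\|\mathcal R_{\Omega^\pm}-\mathcal I^\pm(H_{\rm eff}-\lambda)^{-1}(\mathcal I^\pm)^*\big\|\le C\delta. \tag{5.9}$$

In the common coordinates $x=\gamma(s)+\varepsilon\sum y_iN_i(s)$, the isometries $\mathcal I^-$ and $\mathcal I^+$ differ only in their transverse factors. These are $\mathcal J_1(y)$ and $(a^+)^{-n/2}\mathcal J_1(y/a^+)$. Hence $\|\mathcal I^+-\mathcal I^-\|\le C\|e\|_\infty\le C\delta$.

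Finally,
$$(f,\mathcal R_\Omega f)=\sup_{\psi\in W^{1,2}_0(\Omega)}\Big(2\operatorname{Re}(f,\psi)-\|\nabla\psi\|^2+(\varepsilon^{-2}E_1+\lambda)\|\psi\|^2\Big)$$
increases with $\Omega$. Lemma 5.1 therefore gives $\mathcal R_{\Omega^-}\le\mathcal R_{\Gamma_\varepsilon}\le\mathcal R_{\Omega^+}$. Together with (5.9), this proves (2.1) with $\mathcal I_\varepsilon:=\mathcal I^-$. ∎

## 6 Waveguides of arbitrary radius

We prove Theorem 2.4. By scaling we take $a=1$, and we argue by contradiction, assuming that $Q\ge0$ on $W^{1,2}_0(\Gamma_1)$.

### 6.1 Closed curves

Let $A^1,A^2,A^3$ be the three pieces, indexed modulo $3$. For $r\le1$, each $x\in\Gamma_r$ lies in one or two of the sets $A^j_r$. So $x\in A^{j+1}_r\setminus A^j_r$ for exactly one $j$, and
$$|\Gamma_r|=\sum_j\big(|(A^j\cup A^{j+1})_r|-|A^j_r|\big).$$
By (3.4) and Lemma 3.3,
$$Q[u_\Gamma]=\sum_j\big(Q[u_{A^j\cup A^{j+1}}]-Q[u_{A^j}]\big)\le0.$$
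The Schwarz inequality gives $b_\Gamma\equiv0$. By Lemma 3.4(ii), the compact set $\Gamma$ contains a line, which is absurd. ∎

### 6.2 Infinite curves

*Step 1: the curve is straight at infinity.* For $K=\gamma([s_-,s_+])$ we have $Q[u_K]\le c_0$ by (3.8). The Schwarz inequality gives
$$|Q(u_K,v)|\le\sqrt{c_0}\,\|\nabla v\|\qquad\text{for }v\in C_0^\infty(\Gamma_1).$$
On any bounded set, $u_K=u_\Gamma$ once $|s_\pm|$ are large. So the same bound holds for $u_\Gamma$, and (3.3) shows that $b_\Gamma(q)\to0$ as $|q|\to\infty$.

Along a subsequence of $j\to+\infty$, the distance functions of the translates $\Gamma-\gamma(j)$ converge locally uniformly to that of a closed set $\Gamma^\infty\ni0$. Since $Q(u,v)=\int u\,(-\Delta v-E_1v)$ for smooth $v$ of compact support, we get $b_{\Gamma^\infty}\equiv0$. By Lemma 3.4(ii), $\Gamma^\infty$ is a union of lines at mutual distances at least $2$. We place the origin at $\gamma(j)$ and take the $x_1$-axis along the line through $0$.

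*Step 2: choosing where to stop the curve.* Fix $M>2$ and put $\mathcal Z:=\{|x_1|\le4M,\ |x'|\le\frac12\}$. As $j\to\infty$, the set $\Gamma\cap\mathcal Z$ lies within $o(1)$ of the axis of $\mathcal Z$, and this axis lies within $o(1)$ of $\Gamma$.

Outside a bounded set, the two halves $\gamma([0,\infty))$ and $\gamma((-\infty,0])$ are a positive distance apart. The axis is connected, so only the positive half meets $\mathcal Z$ when $j$ is large.

Let $s_+$ be the first positive time at which $\gamma$ reaches $\mathcal Z\cap\{|x_1|\le2M\}$. The curve can enter $\mathcal Z$ only through its end faces. After a reflection, we may assume that just before $s_+$ it runs inside $\mathcal Z$ from $x_1=-4M$ to $x_1=-2M$.

Let $\Lambda$ be the half-line $\{x_1\le-2M,\ x'=0\}$, and let $\mathcal U$ be the unit neighbourhood of the segment $\{-3M\le x_1\le-2M,\ x'=0\}$. The other lines of $\Gamma^\infty$ are at distance at least $1$ from $\mathcal U$. Hence, for $K=\gamma([s_-,s_+])$ and uniformly in $s_-<0$,
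$$u_K\to u_\Lambda\qquad\text{locally uniformly in }\mathcal U. \tag{6.1}$$

*Step 3: removing the energy of the two caps.* Let $\varphi(x_1)$ be continuous, equal to $1$ for $x_1\le-3M$, equal to $0$ for $x_1\ge-2M$, and affine in between. Put $\chi:=(1-\varphi)u_\Lambda\in W^{1,2}_0(\mathcal U)$.

The function $u_\Lambda$ has zero energy on each cross-section of the cylindrical part of $\Lambda_1$. On the half-ball at the tip its energy is $c_0/2$. Therefore
$$Q[\chi]-2Q(u_\Lambda,\chi)=\frac CM-\frac{c_0}2.$$
Approximate $\chi$ by a function $\chi_+\in C_0^\infty(\mathcal U)$ and use (6.1). For large $j$, the support of $\chi_+$ lies in $K_1$, and
$$Q[\chi_+]-2Q(u_K,\chi_+)\le\frac{2C}M-\frac{c_0}2.$$

The same construction on the negative half gives $s_-$ and $\chi_-$. We carry it out so far away that $\chi_+$ and $\chi_-$ have disjoint supports. By (3.8), the function $\psi:=u_K-\chi_+-\chi_-$ satisfies
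$$Q[\psi]\le c_0+2\Big(\frac{2C}M-\frac{c_0}2\Big)=\frac{4C}M.$$
Moreover, we can arrange that $\psi=u_\Gamma$ on any prescribed ball.

Since $M$ is arbitrary, the Schwarz inequality gives $Q(u_\Gamma,v)=0$ for all $v\in C_0^\infty(\Gamma_1)$. By Lemma 3.4(ii), the connected set $\Gamma$ is a straight line. This contradicts the hypothesis. ∎

## 7 Conclusion

### 7.1 Comparison with earlier results

Consider a plane Jordan curve that is smooth except at one point, near which $\kappa=|s|^{-\alpha}$ with $0<\alpha<1$. Its normal coordinates degenerate for every $\varepsilon$, so the results quoted in Section 1.1 do not apply. By Corollary 2.2, the limit (1.1) holds if $\alpha<\frac12$. If $\alpha\ge\frac12$, the renormalised ground-state energy is unbounded from below. More generally, no Hölder class $C^{1,\alpha}$ with $\alpha<1$ guarantees stability, because each contains curves that are not $W^{2,2}$.

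The rate (2.1) also improves on [KŠ] for circular cross-sections. For the chain of circular arcs considered there, it is $O(\varepsilon^{1/2})$ instead of $O(\varepsilon^{1/3})$.

Suppose that the curve in Theorem 2.4(i) coincides, outside a bounded set, with two half-lines of different directions. Then the essential spectrum is $[a^{-2}E_1,\infty)$. So a bound state exists for every radius, however rough or self-intersecting the remaining part of the curve is.

### 7.2 What is not covered

We have treated circular cross-sections, the only ones for which the tube is defined without a frame. Twisting is therefore absent.

For infinite curves, stability is characterised completely, but (2.1) yields norm-resolvent convergence only when $\sigma(\varepsilon)\to0$. This condition is the counterpart of Assumption 2 in [KŠ].

Theorem 2.3 gives no information on the curvature at a free endpoint. We have not determined the exact condition there.

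Finally, the first-entry formula is specific to curves. We do not know a characterisation of stability for neighbourhoods of arbitrary surfaces.

## References

[ABGM] Y. Avishai, D. Bessis, B. G. Giraud, G. Mantica, *Quantum bound states in open geometries*, Phys. Rev. B 44 (1991), 8028–8034.

[B] R. L. Bishop, *There is more than one way to frame a curve*, Amer. Math. Monthly 82 (1975), 246–251.

[BMT] G. Bouchitté, M. L. Mascarenhas, L. Trabucho, *On the curvature and torsion effects in one dimensional waveguides*, ESAIM Control Optim. Calc. Var. 13 (2007), 793–808.

[BSB] T. Bergmann, B. Schwager, J. Berakdar, *Curvature-induced bound states in quantum wires*, arXiv:2604.01856.

[CDFK] B. Chenaud, P. Duclos, P. Freitas, D. Krejčiřík, *Geometrically induced discrete spectrum in curved tubes*, Differential Geom. Appl. 23 (2005), 95–105.

[dC] R. C. T. da Costa, *Quantum mechanics of a constrained particle*, Phys. Rev. A 23 (1981), 1982–1987.

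[DE] P. Duclos, P. Exner, *Curvature-induced bound states in quantum waveguides in two and three dimensions*, Rev. Math. Phys. 7 (1995), 73–102.

[dO] C. R. de Oliveira, *Quantum singular operator limits of thin Dirichlet tubes via Γ-convergence*, Rep. Math. Phys. 67 (2011), 1–32.

[EŠ] P. Exner, P. Šeba, *Bound states in curved quantum waveguides*, J. Math. Phys. 30 (1989), 2574–2580.

[Fa] K. J. Falconer, *The Geometry of Fractal Sets*, Cambridge University Press, 1985.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FS] L. Friedlander, M. Solomyak, *On the spectrum of the Dirichlet Laplacian in a narrow strip*, Israel J. Math. 170 (2009), 337–354.

[G] D. Grieser, *Spectra of graph neighborhoods and scattering*, Proc. London Math. Soc. 97 (2008), 718–752.

[GJ] J. Goldstone, R. L. Jaffe, *Bound states in twisting tubes*, Phys. Rev. B 45 (1992), 14100–14107.

[J] P. W. Jones, *Rectifiable sets and the traveling salesman problem*, Invent. Math. 102 (1990), 1–15.

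[JS] I. Johnstone, D. Siegmund, *On Hotelling's formula for the volume of tubes and Naiman's inequality*, Ann. Statist. 17 (1989), 184–194.

[KŠ] D. Krejčiřík, H. Šediváková, *The effective Hamiltonian in curved quantum waveguides under mild regularity assumptions*, Rev. Math. Phys. 24 (2012), 1250018; arXiv:1203.1189.

[N] S. B. Nadler, *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[PW] L. E. Payne, H. F. Weinberger, *Some isoperimetric inequalities for membrane frequencies and torsional rigidity*, J. Math. Anal. Appl. 2 (1961), 210–216.

[SN] B. Sz.-Nagy, *Über Parallelmengen nichtkonvexer ebener Bereiche*, Acta Sci. Math. (Szeged) 20 (1959), 36–47.
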